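\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\widetilde{\mathcal{H}}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bbeta}{{\vec{\beta}}}
\newcommand{\tj}{\tilde{\jmath}}
\DeclareMathOperator{\ch}{ch}
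\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Genus-zero hybrid wall-crossing without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clader and Ross showed that the genus-zero hybrid model depends on its stability parameter through an explicit wall-crossing formula, valid both for $J$-functions and for virtual cycles. We give a short proof of both statements that uses no torus action, graph space, or master space. Across a single wall, the Euler classes of the two obstruction bundles are related by the divided difference of one polynomial. Integrating this divided difference over the space of rational tails is polynomial long division, and the quotient is the wall-crossing term.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y \subseteq \P(w_1, \ldots, w_M)$ be a nonsingular complete intersection of $N$ hypersurfaces, all of degree $d$. The gauged linear sigma model of Witten \cite{Witten}, constructed mathematically by Fan--Jarvis--Ruan \cite{FJR}, attaches two curve-counting theories to $Y$. One is the quasimap theory of $Y$ \cite{CFKM}, and the other is a Landau--Ginzburg theory called the hybrid model \cite{Clader}. Each depends on a stability parameter $\epsilon>0$.

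The genus-zero Landau--Ginzburg/Calabi--Yau correspondence compares the two theories at $\epsilon=\infty$, and it can be proved by passing through small $\epsilon$. Ciocan-Fontanine and Kim \cite{CFKZero} determined how quasimap theory varies with $\epsilon$. Clader and Ross related the two theories for small $\epsilon$ in \cite{CRPhase}, and in \cite{CR} they proved the following formula for the hybrid model, which extends the hypersurface case of Ross--Ruan \cite{RR}.

\begin{theorem}[Clader--Ross]
\label{thm:1}
Suppose that $w_i \mid d$ for all $i$. Then, for every $\epsilon$, the hybrid $J$-functions satisfy
\[J^{\epsilon}(q,z) = J^{\infty}\big(q,\,z \one + [J^{\epsilon}]_+(q,-z),\,z\big).\]
\end{theorem}

Here $[\,\cdot\,]_+$ discards the negative powers of $z$, and the remaining notation is recalled in Section~\ref{sec:definitions}. Clader and Ross also lifted the formula to the Chow group of the genus-zero moduli space $Z^{\epsilon}_{n,\beta}$. Write $\mu^{\epsilon}_{\beta}(z)$ for the $q^\beta$-coefficient of $[J^{\epsilon}]_+(q,z)-z\one$. Let $c$ be the map that contracts rational tails to basepoints, and let $b_{\bbeta}$ be the map that turns the last $k$ markings into basepoints of orders $\beta_1,\ldots,\beta_k$.

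\begin{theorem}[Clader--Ross]
\label{thm:2}
Suppose that $w_i \mid d$ for all $i$. For all $\epsilon$ and all $n,\beta\geq 0$ such that $Z^{\epsilon}_{n,\beta}$ is nonempty,
\[
[Z^{\epsilon}_{n,\beta}]^{\vir} =\sum_{\substack{k\geq 0\\ \beta_0+\cdots+\beta_k=\beta}} \frac{1}{k!}\, b_{\bbeta*}c_* \left(\prod_{a = 1}^k \ev_{n + a}^*\mu_{\beta_a}^\epsilon(-\psi_{n + a}) \cap [Z^{\infty}_{n+k,\beta_0}]^{\vir} \right).
\]
\end{theorem}

The purpose of this paper is to prove both theorems by ordinary intersection theory on smooth stacks. The argument covers $n=0$ and broad sectors with no extra work, and it gives Theorem~\ref{thm:1} with arbitrary descendent insertions.

The proof in \cite{CR} has four stages. It localizes with respect to $(\C^*)^N$, proves a wall-crossing formula at each vertex by a second localization on a graph space, obtains Theorem~\ref{thm:1} from a recursive characterization of Givental's cone, and then matches sums over graphs to obtain Theorem~\ref{thm:2} for $n\geq 1$. As explained there, this is the base case for the all-genus theorem of Clader--Janda--Ruan \cite{CJR}, whose appendix by Zhou treats $n=0$. A more direct method is Zhou's, which applies to $N=1$ \cite{ZhouLG} and to quasimaps to GIT quotients \cite{ZhouGIT}. It constructs a master space, proves that it is proper, and applies virtual localization; in \cite{ZhouGIT} one must first blow up the stack of curves to control several tails at once. Stephens \cite{Stephens} has recently proposed replacing the master space, for the target $\P^N$, by non-abelian localization on an Artin stack. Zhou's method works in every genus, whereas ours is special to genus zero.

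Our proof runs as follows. The walls are at $\epsilon=1/\delta$ for positive integers $\delta$. The degree-$\delta$ term of the $I$-function is a ratio $f(z)/g(z)$ of polynomials, and the wall-crossing term $\mu_\delta$ is the quotient in the division of $f$ by $g$. Crossing the wall contracts a normal crossings divisor, along which the curve has a rational tail of degree $\delta$. Let $\psi$ and $\psi'$ be the cotangent classes at the node, with $\psi'$ on the tail. We show that each branch of the divisor corrects the virtual cycle by the divided difference
\[\frac{f(z)-f(\psi')}{z-\psi'}\qquad\text{at } z=-\psi .\]
The tails are parameterized by a weighted projective fibration over $\P^{N-1}$, along which $1/(z-\psi')$ pushes forward to $1/g(z)$. The divided difference therefore pushes forward to $[f/g]_+=\mu_\delta$, and this is the wall-crossing formula.

The closest precedent is Bertram's proof of the mirror theorem \cite{Bertram}. He compares two bundles along a birational contraction by twisting along divisors of tails and filtering by order of vanishing, and Proposition~\ref{prop:euler} below is a one-wall, orbifold counterpart of his Lemma~4.4. He uses MacPherson's graph construction to obtain his decomposition and circle localization to evaluate it. Ciocan-Fontanine and Kim \cite{CFKMirror} apply the graph construction one wall at a time, in all genera, for complete intersections in projective space. The weighted projective structure of the space of tails is due to Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM}. Exponentiating the boundary term of a Riemann--Roch formula is a standard device, used for instance in \cite{JPPZ}. Our deduction of Theorem~\ref{thm:1} from Theorem~\ref{thm:2} and a one-pointed calculation follows the pattern of \cite{ZhouGIT}. What we add is the observation that at a single wall in genus zero, the correction and its pushforward both have closed forms, so that localization is not needed.

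\subsection{Plan of the paper}

Section~\ref{sec:definitions} recalls the genus-zero hybrid model. In Section~\ref{sec:tails} we integrate over the space of tails, and in Section~\ref{sec:wall} we compare Euler classes and cross one wall. Section~\ref{sec:proofs} deduces the two theorems. From \cite{CR} we take only the set-up. Beyond the existence of the moduli spaces and comparison maps, we use only standard intersection theory \cite{Fulton, Vistoli}, including Grothendieck--Riemann--Roch for a divisor.

\section{Definitions and conventions}
\label{sec:definitions}

We follow \cite[Section 2]{CR}. All curves have genus zero, and we omit the genus from the notation. We work over $\C$, and Chow groups have rational coefficients. Assume that $w_i\mid d$ for all $i$, and put $\theta_i=w_i/d$.

\subsection{State space}

Let $H$ be the hyperplane class on $\P^{N-1}$. The space $\cH$ is a direct sum of copies of $\Q[H]/(H^N)$ indexed by $m\in\frac1d\Z/\Z$. We write $\phi_{(m)}$ for the class $\phi$ in the $m$th copy, and $\one=1_{(1/d)}$. The $m$th copy pairs only with the $(-m)$th, by
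\begin{equation}
\label{eq:pairing}
\big(\phi_{(m)},\phi'_{(-m)}\big)=\frac1d\int_{\P^{N-1}}\phi\,\phi'\,e_m,\qquad e_m:=\prod_{i\,:\,w_im\in\Z}(-\theta_iH).
\end{equation}
The kernel of this pairing is spanned by the monomials $H^l_{(m)}$ with $H^le_m=0$. We denote the quotient by $\cH^{\ct}$; in \cite{CR} it is identified with the span of the other monomials.

\subsection{Moduli spaces}
\label{subsec:moduli}

A point of $Z^{\epsilon}_{n,\beta}$ consists of an $n$-pointed twisted curve $C$ with balanced nodes, a line bundle $L$ on whose fibers the isotropy groups act faithfully, and a section $\vec p$ of $P^{\oplus N}$, where $P:=L^{-d}\otimes\omega_{\log}$ has degree $\beta$. The zeros of $\vec p$ are called basepoints. They must be finite in number, away from the nodes and markings, and of order at most $1/\epsilon$. In addition, $P^{\epsilon}\otimes\omega_{\log}$ must be ample. These data form a proper Deligne--Mumford stack \cite{FJR}. By the degree of a subcurve we mean the degree of $P$ on it.

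We call the pair $(n,\beta)$ \emph{$\epsilon$-stable} if $n-2+\epsilon\beta>0$. The moduli space is empty otherwise, and for an $\epsilon$-stable pair it depends on $\epsilon$ only through $\lfloor 1/\epsilon\rfloor$. The value $\epsilon=\infty=1/0$ stands for any sufficiently large $\epsilon$.

Both $\omega_{\log}$ and $P$ are pulled back from the coarse curve $\overline C$. Forgetting $L$ thus gives a map
\[\rho\colon Z^{\epsilon}_{n,\beta}\to Q^{\epsilon}_{n,\beta}\]
to the proper Deligne--Mumford stack of $\epsilon$-stable quasimaps $(\overline C,P,\vec p\,)$ to $\P^{N-1}$ \cite{CFKM}. The evaluation maps $\ev_k$ to $\P^{N-1}$ and the coarse cotangent classes $\psi_k$ are pulled back under $\rho$. Since $P$ has nonnegative degree on each component, $H^1(C,P)=0$. Hence $Z^{\epsilon}_{n,\beta}$ is smooth over the stack of twisted curves \cite{Olsson}, and $Q^{\epsilon}_{n,\beta}$ is smooth over the stack of prestable curves. So both are smooth, smooth curves are dense in both, and the smoothing parameters of the nodes are part of a system of local coordinates.

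The action of the isotropy group at a special point of a component is recorded by the multiplicity of $L$ there, an element of $\frac1d\Z/\Z$ whose order is that of the group. The multiplicities on the two branches of a node are opposite. On each component, they add up to the degree of $L$ modulo $\Z$. Prescribing multiplicities $\vec m$ at the markings, with $\sum m_k\equiv (n-2-\beta)/d$, gives an open and closed substack $Z^{\epsilon}_{\vec m,\beta}$. On it, $\ev_k^*\phi_{(m)}$ means $\ev_k^*\phi$ if $m_k=m$ and zero otherwise.

The map $\rho\colon Z^{\epsilon}_{\vec m,\beta}\to Q^{\epsilon}_{n,\beta}$ is bijective on closed points. Indeed, $P$ determines the degree of $L$ on each component, and so, the dual graph being a tree, it determines the multiplicities at the nodes. There is exactly one pair $(C,L)$ with these degrees and multiplicities, and the isomorphism $L^{-d}\otimes\omega_{\log}\cong P$ is unique up to rescaling $L$. Thus $\rho$ identifies the (normal) coarse spaces, and over smooth curves it is a gerbe of order $d$. By \cite{Vistoli}, $\rho^*$ is an isomorphism of Chow rings and $\rho_*\rho^*=1/d$. We use $\rho^*$ to identify
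\begin{equation}
\label{eq:identify}
A^*(Z^{\epsilon}_{\vec m,\beta})=A^*(Q^{\epsilon}_{n,\beta}).
\end{equation}
The factor $1/d$ is the same for all discrete data, so this identification commutes with pushforward along the maps that we describe next.

\subsection{Comparison maps}
\label{subsec:maps}

Let $(n,\beta)$ be $\epsilon$-stable, let $\epsilon'\geq\epsilon$, and let $\beta=\beta_0+\cdots+\beta_k$ with $1\leq\beta_a\leq 1/\epsilon$ for $a\geq1$. Then $(n+k,\beta_0)$ is also $\epsilon$-stable, and there is a morphism
\[\kappa_{\bbeta}:=b_{\bbeta}\circ c\colon Z^{\epsilon'}_{n+k,\beta_0}\to Z^{\epsilon}_{n,\beta},\]
defined where $m_{n+a}=(\beta_a+1)/d$ for all $a$. It covers a morphism of quasimap spaces; see \cite[Section 3.2]{CJR} and \cite[Section 3.2]{CFKZero}.

On points it acts as follows. Give the marking $q_{n+a}$ weight $\beta_a$. Call a subtree cut off by a node \emph{light} if it contains none of $q_1,\ldots,q_n$ and its degree plus the weights it carries is at most $1/\epsilon$. Since $(n,\beta)$ is $\epsilon$-stable, two light subtrees cannot cover the curve, so they are nested or disjoint. The map replaces each maximal light subtree by a basepoint whose order is this total, and it replaces each remaining $q_{n+a}$ by a basepoint of order $\beta_a$.

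Pushforward on rational Chow groups depends only on the map of coarse spaces, so this description gives
\begin{equation}
\label{eq:compose}
\kappa_{\vec\gamma*}\,\kappa_{\bbeta*}=\kappa_{(\vec\gamma,\bbeta)*}.
\end{equation}
Nothing changes near $q_1,\ldots,q_n$, so the evaluation and cotangent classes at these markings pull back under $\kappa_{\bbeta}$.

\subsection{Virtual cycle}

Let $\pi\colon\cC\to Z^{\epsilon}_{n,\beta}$ be the universal curve, $\cL$ the universal bundle, and $\Delta=\sum\Delta_k$ the sum of the marked gerbes. In genus zero, the virtual cycle is
\[[Z^{\epsilon}_{n,\beta}]^{\vir}=e(E)\cap[Z^{\epsilon}_{n,\beta}],\qquad E:=\bigoplus_{i=1}^MR^1\pi_*\cL^{w_i}(-\Delta),\]
and the correlators $\langle\,\cdots\rangle^{\epsilon}_{n,\beta}$ are integrals of evaluation and cotangent classes against it. At a marking or node, $\omega_{\log}$ is trivial and $P$ is the pullback of $\cO_{\P^{N-1}}(1)$. Hence $c_1(\cL^{w_i})$ restricts there to $-\theta_iH$.

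The next lemma is known (see \cite[Lemma 2.3]{CR}); we include a quick proof.

\begin{lemma}
\label{lem:bundle}
The sheaves $E$ and $E':=\bigoplus_iR^1\pi_*\cL^{w_i}(-\Delta+\Delta_k)$ are vector bundles, and the corresponding sheaves $R^0\pi_*$ vanish. On $Z^\epsilon_{\vec m,\beta}$ we have $e(E)=\ev_k^*(e_{m_k})\,e(E')$.
\end{lemma}

\begin{proof}
Suppose that a section $v$ of $L^{w_i}$ vanishes at all markings but at most one. Then $v^{d/w_i}p_j$ is a section of $\omega_{\overline C}$ with at most one simple pole, so it is zero. As $\vec p$ has finitely many zeros, $v=0$. This proves the first sentence. The kernel of the surjection $E\to E'$ is then $\bigoplus_i\pi_*(\cL^{w_i}|_{\Delta_k})$. Its $i$th summand is a line bundle of class $-\theta_iH$ if $w_im_k\in\Z$, and is zero otherwise.
\end{proof}

In particular, $\ev_k^*\phi\cap[Z^{\epsilon}_{n,\beta}]^{\vir}$ depends only on the image of $\phi$ in $\cH^{\ct}$.

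\subsection{The $J$-function}

For $u\in\Q$, let $B(u)$ be the set of $b\in\Q$ with $0<b<u$ and $u-b\in\Z$. Define
\[
f_\beta(z)=\prod_{i=1}^M\ \prod_{b\in B(\theta_i(\beta+1))}(-bz-\theta_iH),\qquad
g_\beta(z)=\frac1z\prod_{b=1}^{\beta}(bz+H)^N .
\]
Since $H^N=0$, the expression $g_\beta$ is a polynomial in $z$ when $\beta\geq1$. It has degree $N\beta-1$ and leading coefficient $(\beta!)^N$. Let $I_\beta(z)$ be the Laurent polynomial $f_\beta/g_\beta$, placed in the summand of $\cH$ indexed by $(\beta+1)/d$, and let $\mu_\beta=[I_\beta]_+$. Note that $I_0=z\one$.

For $\bt(z)\in\cH^{\ct}[[z]]$ with formal coefficients, the big $J$-function is the $\cH^{\ct}$-valued series
\begin{multline}
\label{eq:J}
J^{\epsilon}(q,\bt,z)=\bt(-z)+\sum_{0\leq\beta\leq1/\epsilon}q^\beta I_\beta(z)\\
+\sum_{n,\beta,\phi}\frac{q^\beta}{n!}\left\langle\frac{\phi}{z-\psi},\bt(\psi),\ldots,\bt(\psi)\right\rangle^{\epsilon}_{1+n,\beta}\phi^\vee .
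\end{multline}
The last sum is over $\epsilon$-stable pairs $(1+n,\beta)$ and over a basis $\{\phi\}$ of $\cH^{\ct}$, with dual basis $\{\phi^\vee\}$. The small $J$-function is $J^\epsilon(q,z)=J^\epsilon(q,0,z)$. Thus $\mu^\epsilon_\beta=\mu_\beta$ if $1\leq\beta\leq1/\epsilon$, and $\mu^\epsilon_\beta=0$ otherwise.

\begin{remark}
In \cite[Section 2.7]{CR}, the $J$-function is introduced as an integral over one fixed locus in a graph space and then written out term by term. Formula \eqref{eq:J} is that explicit form, with the insertions $\bt$ included, and we take it as the definition.
\end{remark}

\section{The space of tails}
\label{sec:tails}

In this section and the next, we fix an integer $\delta\geq1$ and write $f=f_\delta$ and $g=g_\delta$. The superscripts $+$ and $-$ refer to the two sides $\epsilon=1/(\delta-1)$ and $\epsilon=1/\delta$ of the wall.

\subsection{Cohomology of a tail}

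The numerator $f$ arises from the following calculation.

\begin{lemma}
\label{lem:roots}
Let $\tau\colon T\to S$ be a family of smooth rational twisted curves with a single marking $\sigma$, of order $r$ and with coarse cotangent class $\psi'$. Let $K$ be a line bundle on $T$ of fiber degree $-u<0$. Then $\tau_*K=0$, and $R^1\tau_*K$ is a vector bundle with Chern roots
\[c_1(K|_\sigma)-b\psi',\qquad b\in B(u).\]
\end{lemma}

\begin{proof}
The bundles $K(l\sigma)$ with $0\leq l\leq ru-1$ have negative degree, and hence no sections on any fiber. The last one has degree $-1/r$, so its pushforward to the coarse curve has degree $-1$ and has no cohomology at all. Therefore $R^1\tau_*K$ is filtered by the sheaves $\tau_*(K(l\sigma)|_\sigma)$ with $0<l<ru$. Such a sheaf is a line bundle if the isotropy acts trivially, that is, if the degree $l/r-u$ is an integer, and it is zero otherwise. Finally, $c_1(\cO(\sigma)|_\sigma)=-\psi'/r$. Put $b=l/r$.
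\end{proof}

On a smooth rational curve of degree $\delta$ with one special point, $L$ has degree $-(\delta+1)/d$. For any family of such curves, the lemma shows that $\bigoplus_iR^1\tau_*\cL^{w_i}$ has Euler class $f(\psi')$ and total Chern class $\hat f(\psi')$, where
\[\hat f(z):=\prod_{i,b}(1-bz-\theta_iH).\]
Here and below, $(i,b)$ runs over $1\leq i\leq M$ and $b\in B(\theta_i(\delta+1))$.

\subsection{Integration over tails}

The denominator $g$ arises from the space $R:=Q^+_{1,\delta}$. Let $\ev\colon R\to\P^{N-1}$ be its evaluation map, $\mathbb L$ its cotangent line, and $\psi'=c_1(\mathbb L)$. The map $\ev$ is flat, since it is $\mathrm{GL}_N$-equivariant.

Every curve in $R$ is irreducible. Otherwise it would have an unmarked leaf, which by stability carries all of the degree. The curve would then be a chain, and its other end would be unstable. So $R$ parameterizes degree-$\delta$ quasimaps from a one-pointed $\P^1$ that have no basepoint of order $\delta$. It is empty exactly when $N=\delta=1$.

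The next identity has the same form as Givental's formula for the $J$-function of projective space \cite{Givental}, but on $R$ it is elementary.

\begin{lemma}
\label{lem:segre}
If $N\delta\geq2$, then $\displaystyle\ev_*\frac1{z-\psi'}=\frac1{g(z)}$.
\end{lemma}

\begin{proof}
Choose a second point $q'$ on the curve, a coordinate $t$ with its zero at the marking and its pole at $q'$, and a section of $P$ with divisor $\delta q'$. In these terms,
\[\vec p=a_0+a_1t+\cdots+a_\delta t^\delta,\qquad a_b\in\C^N,\quad a_0\neq0.\]
Moving $q'$ replaces this polynomial by $\sum a_bt^b(1+ut)^{\delta-b}$ with $u\in\C$, so it replaces $a_1$ by $a_1+\delta ua_0$. Stability excludes exactly the polynomials $a_0(1+ut)^\delta$.

On the fiber of $\ev$ over $[a_0]$, there is a unique $q'$ for which $a_1$ lies in a fixed complement of $\C a_0$. What remains is a nonzero vector $(a_1,\ldots,a_\delta)$, taken modulo rescaling of $t$. The fiber is thus the weighted projective stack in which the weight $1$ occurs $N-1$ times and each of $2,\ldots,\delta$ occurs $N$ times, and $\mathbb L$ restricts to $\cO(1)$. It has dimension $N\delta-2$, and
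\begin{equation}
\label{eq:fiber}
\ev_*\big((\psi')^{N\delta-2}\big)=(\delta!)^{-N}.
\end{equation}

Next we show that $g(\psi')=0$. The class of $a_1$ modulo $a_0$ is the derivative of the quasimap at the marking. It is a section of $\ev^*T_{\P^{N-1}}\otimes\mathbb L$, whose Euler class is the polynomial $(z+H)^N/z$ evaluated at $\psi'$. Along the zero locus of this section, there is a unique $q'$ for which $a_1=0$. With that choice, $(a_2,\ldots,a_\delta)$ is a nowhere vanishing section of
\[\bigoplus_{b=2}^{\delta}\big(\ev^*\cO(1)\otimes\mathbb L^{b}\big)^{\oplus N}\]
over the zero locus. (If $\delta=1$, the zero locus is empty.) The product of the Euler classes of the two bundles therefore vanishes, and this product is $g(\psi')$.

It follows that
\[g(z)\,\ev_*\frac1{z-\psi'}=\ev_*\frac{g(z)-g(\psi')}{z-\psi'}.\]
The fraction on the right is a polynomial in $\psi'$ with leading term $(\delta!)^N(\psi')^{N\delta-2}$. Its lower terms push forward to zero for dimension reasons, so the right-hand side is $1$ by \eqref{eq:fiber}.
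\end{proof}

\begin{corollary}
\label{cor:division}
If $N\delta\geq2$, then in the summand of $\cH$ indexed by $(\delta+1)/d$,
\begin{equation}
\label{eq:quotient}
\ev_*\frac{f(z)-f(\psi')}{z-\psi'}=\mu_\delta(z).
\end{equation}
For all $N$ and $\delta$,
\begin{equation}
\label{eq:remainder}
\sum_\phi\left\langle\frac{\phi}{z-\psi}\right\rangle^{+}_{1,\delta}\phi^\vee=I_\delta(z)-\mu_\delta(z).
\end{equation}
\end{corollary}

\begin{proof}
If $N\delta\geq2$, then Lemma~\ref{lem:segre} gives
\[\frac{f(z)}{g(z)}=\ev_*\frac{f(z)-f(\psi')}{z-\psi'}+\ev_*\frac{f(\psi')}{z-\psi'}.\]
The first term is a polynomial in $z$, and the second involves only negative powers of $z$. So they equal $\mu_\delta$ and $I_\delta-\mu_\delta$, respectively. On $Z^+_{1,\delta}$ the marking has multiplicity $m=-(\delta+1)/d$, and $e(E)=e_mf(\psi')$ by Lemmas~\ref{lem:bundle} and~\ref{lem:roots}. Hence
\[\left\langle\frac{\phi_{(m)}}{z-\psi}\right\rangle^{+}_{1,\delta}=\frac1d\int_{\P^{N-1}}\phi\, e_m\,\ev_*\frac{f(\psi')}{z-\psi'}=\big(\phi_{(m)},I_\delta-\mu_\delta\big)\]
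by \eqref{eq:pairing}, which proves \eqref{eq:remainder}. If $N=\delta=1$, then $R$ is empty and $g=1$, so both sides of \eqref{eq:remainder} vanish.
\end{proof}

\section{Crossing a single wall}
\label{sec:wall}

The goal of this section is the following formula.

\begin{theorem}
\label{thm:wall}
If $(n,\beta)$ is $(1/\delta)$-stable, then
\[
[Z^-_{n,\beta}]^{\vir}=\sum_{k\geq0}\frac1{k!}\,\kappa_{(\delta,\ldots,\delta)*}\left(\prod_{a=1}^k\ev_{n+a}^*\mu_\delta(-\psi_{n+a})\cap[Z^+_{n+k,\beta-k\delta}]^{\vir}\right).
\]
\end{theorem}

Fix the multiplicities $\vec m$, and abbreviate $Z^\pm=Z^\pm_{\vec m,\beta}$ and $Q^\pm=Q^\pm_{n,\beta}$. Let $E^\pm$ be the bundle $E$ on $Z^\pm$. Let $E_k$ be the bundle $E$ on the part of $Z^+_{n+k,\beta-k\delta}$ with multiplicities $(\vec m,\frac{\delta+1}d,\ldots,\frac{\delta+1}d)$. By \eqref{eq:identify}, we may regard their Chern classes as classes on quasimap spaces. Write
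\[\frac{\delta+1}{d}=\frac sr\]
in lowest terms. Until the last paragraph of this section, we assume that $N\delta\geq2$.

\subsection{The divisor of tails}

By a \emph{tail} of a curve in $Q^+$ or $Z^+$ we mean a component of degree $\delta$ whose only special point is a node. The tails are exactly the light subtrees for the map $c\colon Q^+\to Q^-$. In particular, they are disjoint. Let $D_k$ parameterize points of $Q^+$ with an ordered choice of $k$ distinct tails, so that
\[D_k=Q^+_{n+k,\beta-k\delta}\times_{(\P^{N-1})^k}R^k .\]
Let $\pr$ be the projection to the first factor and $j_k\colon D_k\to Q^+$ the gluing map. \'Etale locally on $Q^+$, the stack $D_1$ is the disjoint union of some coordinate hyperplanes, and $D_k$ is the disjoint union of their ordered $k$-fold intersections.

On $D_1$, let $H$ be the hyperplane class at the node. Let $\psi'$ and $\psi$ be the cotangent classes there, on the tail and on the other branch. The normal bundle of $j_1$ has class
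\[\nu=-\psi-\psi'.\]
Division by $\nu$ always takes place in a ring of formal power series, before classes are substituted. For $x\in A^*(D_1)$, we write $x_a$ for its pullback under the map $D_k\to D_1$ that remembers only the $a$th tail.

\begin{lemma}
\label{lem:exp}
For any $x\in A^*(D_1)$,
\[\exp(j_{1*}x)=\sum_{k\geq0}\frac1{k!}\,j_{k*}\prod_{a=1}^k\frac{\exp(\nu_ax_a)-1}{\nu_a}.\]
\end{lemma}

\begin{proof}
A further tail is either one of the $k$ chosen tails or a new one, so $D_k\times_{Q^+}D_1$ is the disjoint union of $k$ copies of $D_k$ and one copy of $D_{k+1}$. For $\xi\in A^*(D_k)$, the excess intersection formula gives
\[j_{1*}x\cdot j_{k*}\xi=j_{k*}\Big(\xi\sum_{a=1}^k\nu_ax_a\Big)+j_{k+1*}(\xi\,x_{k+1}).\]
Put $y=(\exp(t\nu x)-1)/\nu$ and $\Phi(t)=\sum_k\frac1{k!}j_{k*}(y_1\cdots y_k)$. Since $dy/dt=\nu xy+x$, the formula above and the symmetry of $D_k$ show that $d\Phi/dt=j_{1*}x\cdot\Phi$. As $\Phi(0)=1$, we conclude that $\Phi(1)=\exp(j_{1*}x)$.
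\end{proof}

\subsection{Comparison of Euler classes}

We use Grothendieck--Riemann--Roch in the following form \cite[Section 18.3]{Fulton}. Let $j$ be a finite representable map of smooth proper Deligne--Mumford stacks that is, \'etale locally on the target, a disjoint union of embeddings of divisors. If $\mathcal N$ is its normal bundle and $F$ is a vector bundle on its source, then
\begin{equation}
\label{eq:GRR}
\ch(j_*F)=j_*\big(\ch(F)\td(\mathcal N)^{-1}\big).
\end{equation}
(To reduce this to the case of schemes, pull back along a generically finite surjection from a smooth projective variety. Such a pullback is injective on rational Chow rings and takes Cartier divisors to Cartier divisors.)

\begin{proposition}
\label{prop:euler}
In $A^*(Q^+)$, we have
\[c^*e(E^-)=\sum_{k\geq0}\frac1{k!}\,j_{k*}\left(\pr^*e(E_k)\prod_{a=1}^k\left(\frac{f(-\psi)-f(\psi')}{\nu}\right)_{\!a}\,\right).\]
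\end{proposition}

\begin{proof}
We compare first the $K$-theory classes of the two bundles, then their Chern characters, and then their total Chern classes.

\emph{Step 1.} Let $\widetilde D_k$ be the analogue of $D_k$ for $Z^+$, let $\tj\colon\widetilde D_1\to Z^+$ be the natural map, and let $\tau\colon T\to\widetilde D_1$ be the universal tail, with node $\sigma\subset T$. Since $L$ has degree $-s/r$ on a tail, the node has isotropy of order $r$. Near the node, the universal curve $\cC$ over $Z^+$ is the quotient of $\{xy=t\}$ by this group. Here $t$ is a local coordinate on $Z^+$, its power $t^r$ is a local coordinate on $Q^+$, and $T=\{x=0\}$. Tails are disjoint, so $T$ is a Cartier divisor in $\cC$, and it does not meet $\Delta$. From the local model we read off three facts:
\begin{itemize}
\item $\cO(-T)$ has degree $1/r$ on each tail, and its class on $\sigma$ is $\psi/r$;
\item the normal bundle of $\tj$ has class $\nu/r$;
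\item $r\,\tj_*\gamma=j_{1*}\gamma$ under \eqref{eq:identify}, for any class $\gamma$ pulled back from $D_1$.
\end{itemize}

The bundles $\omega_{\log}(-rT)$ and $\cL(-sT)$ have degree zero on each tail, so they are trivial there and descend to the family in which the tails are contracted. The first descends to $\omega_{\log}$. The bundle $P$ is thereby replaced by $P(\delta rT)$, so that $\vec p$ acquires a basepoint of order $\delta$ in place of each tail. This is the family that defines $c\colon Z^+\to Z^-$. Contracting rational tails does not change the cohomology of a bundle that descends, so
\[c^*E^-=\bigoplus_iR^1\pi_*\cL^{w_i}(-\Delta-w_isT).\]
Removing one copy of $T$ at a time, we find in $K$-theory that
\[E^+-c^*E^-=\tj_*F,\qquad F:=\bigoplus_i\bigoplus_{0\leq l<w_is}R^1\tau_*\big(\cL^{w_i}(-lT)|_T\big).\]
There are no $R^0$ terms, because $\cL^{w_i}(-lT)$ has negative degree $l/r-\theta_i(\delta+1)$ on a tail.

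\emph{Step 2.} By Lemma~\ref{lem:roots}, the $(i,l)$ summand of $F$ has Chern roots $-\theta_iH+\frac lr\psi-b'\psi'$ with $b'\in B(\theta_i(\delta+1)-\frac lr)$. Substituting $b=b'+\frac lr$, we see that the Chern roots of $F$ are
\[-\theta_iH-b\psi'-\frac{l\nu}{r},\qquad b\in B(\theta_i(\delta+1)),\quad 0\leq l<rb.\]
In \eqref{eq:GRR}, the sum over $l$ telescopes against the Todd class:
\[\sum_{0\leq l<rb}\exp\Big(-\frac{l\nu}r\Big)\cdot\frac{1-\exp(-\nu/r)}{\nu/r}=r\,\frac{1-\exp(-b\nu)}{\nu}.\]
Since $-b\psi'-b\nu=b\psi$, we obtain
\[\ch(c^*E^-)-\ch(E^+)=j_{1*}\sum_{i,b}\frac{\exp(b\psi-\theta_iH)-\exp(-b\psi'-\theta_iH)}{\nu}.\]

\emph{Step 3.} The last identity holds degree by degree. It therefore remains true when $\exp$ is replaced by any other power series, both on the right and in the definition of $\ch$. Take the series $\log(1+\,\cdot\,)$, and write $\bc$ for the total Chern class. Then
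\[\log\frac{\bc(c^*E^-)}{\bc(E^+)}=j_{1*}\left(\frac1\nu\log\frac{\hat f(-\psi)}{\hat f(\psi')}\right),\]
and Lemma~\ref{lem:exp} and the projection formula give
\begin{equation}
\label{eq:total}
\bc(c^*E^-)=\sum_{k\geq0}\frac1{k!}\,j_{k*}\left(j_k^*\bc(E^+)\prod_{a=1}^k\left(\frac{\hat f(-\psi)-\hat f(\psi')}{\nu\,\hat f(\psi')}\right)_{\!a}\,\right).
\end{equation}

Over $\widetilde D_k$, the curve is the union of the chosen tails $T_1,\ldots,T_k$ and a curve $C_0$, on which the $k$ nodes $\sigma_a$ become markings of multiplicity $(\delta+1)/d$. In the exact sequence
\[0\to L^{w_i}|_{C_0}\Big(-\Delta-\sum_a\sigma_a\Big)\to L^{w_i}(-\Delta)\to\bigoplus_aL^{w_i}|_{T_a}\to0,\]
no term has sections, so the groups $H^1$ form a short exact sequence of vector bundles. Pullback along $\widetilde D_k\to D_k$ is injective, so on $D_k$ we have
\[j_k^*\bc(E^+)=\pr^*\bc(E_k)\prod_a\hat f(\psi')_a,\qquad \rk E^+=\rk E_k+k\deg f.\]
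This cancels the factors $\hat f(\psi')$ in the denominators of \eqref{eq:total}. What remains inside $j_{k*}$ is a polynomial of degree at most $\rk E_k+k(\deg f-1)=\rk E^+-k$. Its part of that degree is obtained by replacing $\bc$ with $e$ and $\hat f$ with $f$. Since $j_{k*}$ raises degrees by $k$, the proposition is the part of \eqref{eq:total} of degree $\rk E^+=\rk E^-$.
\end{proof}

\subsection{Pushing forward}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Suppose first that $N\delta\geq2$. A general quasimap from $\P^1$ has no basepoints if $N\geq2$, and only simple ones if $N=1$. So smooth curves with no basepoint of order $\delta$ form a common dense open substack of $Q^+$ and $Q^-$. Thus $c$ is birational, and $e(E^-)=c_*c^*e(E^-)$.

Apply $c_*$ to Proposition~\ref{prop:euler}. The description in Section~\ref{subsec:maps} shows that $c_*j_{k*}=\kappa_{(\delta,\ldots,\delta)*}\pr_*$. The map $\pr$ is a base change of the flat map $R^k\to(\P^{N-1})^k$, and the class $\psi$ at the $a$th node is $\pr^*\psi_{n+a}$. Therefore \eqref{eq:quotient} gives
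\[\pr_*\prod_{a=1}^k\left(\frac{f(-\psi)-f(\psi')}{-\psi-\psi'}\right)_{\!a}=\prod_{a=1}^k\ev_{n+a}^*\mu_\delta(-\psi_{n+a}),\]
and the theorem follows.

Finally, suppose that $N=\delta=1$. Then $H=0$ and $\mu_1=f$. The spaces on the $+$ side are empty in positive degree, so only $k=\beta$ contributes. On quasimap spaces, $\kappa=\kappa_{(1,\ldots,1)}$ is the quotient map $\M_{0,n+\beta}\to[\M_{0,n+\beta}/S_\beta]$, of degree $\beta!$. It contracts no components, and it replaces $\cL$ by $\cL(-s\sum_a\Delta_{n+a})$. Hence $\kappa^*E^-$ surjects onto $E_\beta$, with kernel filtered by the sheaves
\[\pi_*\big(\cL^{w_i}(-l\Delta_{n+a})|_{\Delta_{n+a}}\big),\qquad 0<l<w_is.\]
Such a sheaf is a line bundle of class $b\psi_{n+a}$ if $b=l/r$ lies in $B(2\theta_i)$, and it is zero otherwise. Thus $\kappa^*e(E^-)=e(E_\beta)\prod_af(-\psi_{n+a})$. Pushing forward and dividing by $\beta!$ gives the theorem.
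\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:2}}

We prove the formula for all $\epsilon$-stable pairs $(n,\beta)$, by induction on $\delta=\lfloor1/\epsilon\rfloor$. If $\delta=0$, then $Z^\epsilon_{n,\beta}=Z^\infty_{n,\beta}$ and every $\mu^\epsilon_{\beta_a}$ vanishes, so there is nothing to prove.

Let $\delta\geq1$; we may assume that $\epsilon=1/\delta$. Theorem~\ref{thm:wall} expresses $[Z^\epsilon_{n,\beta}]^{\vir}$ in terms of the cycles $[Z^+_{n+l,\beta-l\delta}]^{\vir}$, and the induction hypothesis applies to each of these. By \eqref{eq:compose} and the projection formula,
\[
[Z^\epsilon_{n,\beta}]^{\vir}=\sum\frac1{l!\,(k-l)!}\,\kappa_{\bbeta*}\left(\prod_{a=1}^k\ev_{n+a}^*\mu_{\beta_a}(-\psi_{n+a})\cap[Z^\infty_{n+k,\beta_0}]^{\vir}\right).
\]
The sum is over $0\leq l\leq k$ and $\beta_0+\cdots+\beta_k=\beta$, with $\beta_1=\cdots=\beta_l=\delta$ and $1\leq\beta_a<\delta$ for $a>l$. Permuting $\beta_1,\ldots,\beta_k$ does not change the pushforward. We may therefore let the $l$ entries equal to $\delta$ occupy any of the $\binom kl$ possible sets of positions, provided that we change the coefficient to $1/k!$. This is Theorem~\ref{thm:2}. \qed

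\subsection{Proof of Theorem~\ref{thm:1}}

Put $\mu^\epsilon(q,z)=\sum_\beta q^\beta\mu^\epsilon_\beta(z)$. We prove the more general identity
\begin{equation}
\label{eq:big}
J^\epsilon(q,\bt,z)=J^\infty\big(q,\,\bt(z)+\mu^\epsilon(q,-z),\,z\big).
\end{equation}
Theorem~\ref{thm:1} is the case $\bt=0$, because $\mu^\epsilon(q,-z)=z\one+[J^\epsilon]_+(q,-z)$.

By \eqref{eq:J}, the right-hand side of \eqref{eq:big} equals
\[\bt(-z)+z\one+\mu^\epsilon(q,z)+\sum_{n,\beta}\frac{q^\beta}{n!}\,C_{n,\beta},\]
where
\[C_{n,\beta}=\sum\frac1{k!}\left\langle\frac\phi{z-\psi},\bt(\psi),\ldots,\bt(\psi),\mu_{\beta_1}(-\psi),\ldots,\mu_{\beta_k}(-\psi)\right\rangle^\infty_{1+n+k,\beta_0}\phi^\vee .\]
This sum is over $\phi$ and over $\beta_0+\cdots+\beta_k=\beta$, with $1\leq\beta_a\leq1/\epsilon$ for $a\geq1$ and with $(1+n+k,\beta_0)$ an $\infty$-stable pair. There are three cases.

If $(1+n,\beta)$ is $\epsilon$-stable, then Theorem~\ref{thm:2} and the projection formula identify $\frac{q^\beta}{n!}C_{n,\beta}$ with the $(n,\beta)$ term of the last sum in \eqref{eq:J}.

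If $\beta=0$ and $n\leq1$, then $C_{n,\beta}$ is an empty sum.

In the remaining case, $n=0$ and $1\leq\beta\leq1/\epsilon$. No $\beta_a$ with $a\geq1$ can equal $\beta$, since the pair $(2,0)$ is unstable. So $C_{0,\beta}$ does not change if $\epsilon$ is replaced by $\epsilon'=1/(\beta-1)$, and $(1,\beta)$ is $\epsilon'$-stable. Theorem~\ref{thm:2} for $\epsilon'$, followed by \eqref{eq:remainder} with $\delta=\beta$, gives
\[C_{0,\beta}=\sum_\phi\left\langle\frac\phi{z-\psi}\right\rangle^{\epsilon'}_{1,\beta}\phi^\vee=I_\beta(z)-\mu_\beta(z).\]
Together with $z\one+\mu^\epsilon(q,z)$, these terms make up the sum $\sum_{0\leq\beta\leq1/\epsilon}q^\beta I_\beta(z)$ in \eqref{eq:J}. This proves \eqref{eq:big}. \qed

\end{document}
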